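\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\alt}{\operatorname{Alt}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\fpr}{\operatorname{fpr}}
\newcommand{\FF}[1]{\mathbb F_{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\begin{document}

\title{A short proof of Pyber's base size conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Duyan, Halasi and Mar\'oti settled Pyber's conjecture by showing that
  $b(G)<45(\log|G|/\log n)+c$ for every primitive permutation group $G$
  of degree $n$. We give a short proof of their theorem, with $30$ in
  place of $45$. Like theirs, it starts from the known results on almost
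  simple groups and from the Liebeck--Shalev description of primitive
  linear groups. The new ingredient is an inequality for subgroups $G$
  of wreath products in product action: if $G$ permutes the coordinates
  transitively with kernel $N$, then
  $b(G)\leq b(N)+4(\log|G/N|/\log n)+20$.
\end{abstract}

\maketitle

\section{Introduction}

A base for a finite permutation group $G$ of degree $n>1$ is a set of
points which no non-identity element of $G$ fixes pointwise. We write
$b(G)$ for the least size of a base, or $b_\Omega(G)$ when the permuted
set $\Omega$ has to be named. All logarithms are to the base $2$.
Distinct elements of $G$ differ somewhere on a base, so
$b(G)\geq\log|G|/\log n$. In 1993 Pyber \cite{Pyber} conjectured that
for primitive groups this estimate is correct up to a constant factor.

The conjecture was proved one O'Nan--Scott type at a time. For almost
simple groups it follows from the work of Liebeck and Shalev \cite{LS99}
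and of Benbenishty \cite{Ben}. Diagonal groups were treated by Gluck,
Seress and Shalev \cite{GSS} and by Fawcett \cite{Faw}, and groups of
product and twisted wreath product type by Burness and Seress \cite{BS}.
For affine groups $V\rtimes H$, Seress \cite{Ser96} dealt with solvable
$H$, Gluck and Magaard \cite{GM} with the coprime case, Liebeck and
Shalev \cite{LS1}, \cite{LS2} with primitive linear groups $H$, and
Fawcett and Praeger \cite{FP} with certain imprimitive ones. The general
imprimitive case was solved by Duyan, Halasi and Mar\'oti \cite{DHM},
who arrived at the bound $b(G)<45(\log|G|/\log n)+c$ for all primitive
groups. Building on that paper, Halasi, Liebeck and Mar\'oti \cite{HLM}
sharpened the bound to $2(\log|G|/\log n)+24$.

Our aim is a simple proof of the main theorem of \cite{DHM}. We obtain
it in the following slightly stronger form.

\begin{thm}\label{main}
  There is an absolute constant $c$ such that every primitive
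  permutation group $G$ of degree $n>1$ satisfies
  \[
  \frac{\log|G|}{\log n}\leq b(G)<30\,\frac{\log|G|}{\log n}+c.
  \]
\end{thm}

Let $H$ be an irreducible linear group permuting the summands of
$V=V_1\oplus\dots\oplus V_t$. In \cite{DHM} one first fixes a base in
every $V_i$, and then uses further vectors as colors which distinguish
the summands. This is too expensive when the stabilizer of $V_1$ induces
a large group on $V_1$ although few elements of $H$ fix all the
summands. To deal with such groups, \cite{DHM} generalizes projective
representations, studies modules induced from alternating and from
classical groups separately, and reduces to these by removing tensor
factors and multiplicities. The next theorem makes all of this
unnecessary, since it assumes nothing about the group induced on a
coordinate.

\begin{thm}\label{wreath}
  Let $G\leq\sym(\Gamma)\wr\sym(t)$ act in product action on
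  $\Omega=\Gamma^t$, where $|\Gamma|\geq2$ and $t\geq1$. Suppose that
  $G$ is transitive on the $t$ coordinates, and let $N$ be the kernel
  of this action. Then
  \[
  b(G)\leq b(N)+4\,\frac{\log|G/N|}{\log|\Omega|}+20.
  \]
\end{thm}

Theorem \ref{wreath} also covers the diagonal, product and twisted
wreath product types, so the earlier results on these types are not
needed. Its proof is an induction on block systems. This scheme, the use
of Seress's theorem on each block, and the linking of alternating groups
come from the work on distinguishing numbers in \cite{GSS}, \cite{BS}
and \cite{DHM}. We add two things. The group is allowed to act on the
colors, and the colorings not yet used are cut in two at every step, so
that the losses from rounding form a geometric series. The closest
earlier statements are the bound in \cite[Section 3.1]{DHM} for the case
where the group induced on a coordinate has bounded base size, and
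Fawcett's bounds for twisted wreath products \cite[Section 6]{Faw2}.

Besides the O'Nan--Scott theorem and the fact that finite simple groups
are $2$-generated, we quote three results, namely Theorems \ref{seress},
\ref{LS} and \ref{as}. They depend on the Classification of Finite
Simple Groups, and each of them is an input to \cite{DHM} as well. We do
not recover the constants of \cite{HLM}, nor the estimate for
distinguishing numbers in \cite[Theorem 1.2]{DHM}.

Section \ref{sec:wreath} contains the proof of Theorem \ref{wreath}.
Theorem \ref{main} is proved for affine groups in Section
\ref{sec:affine} and for all other primitive groups in Section
\ref{sec:nonaffine}.

\section{Subgroups of wreath products}\label{sec:wreath}

All groups and sets are finite, and groups act on the left. We need the
following explicit form of a theorem of Cameron, Neumann and Saxl
\cite{CNS}.

\begin{thm}[Seress \cite{Ser97}]\label{seress}
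  If a primitive group on a set $\Delta$ of size greater than $32$ does
  not contain $\alt(\Delta)$, then some subset of $\Delta$ has trivial
  setwise stabilizer.
\end{thm}

The first lemma will be used here and again in Section
\ref{sec:affine}. The number $\ell$ in it corresponds to the linking
factor of \cite{BS}.

\begin{lem}\label{link}
  Let $H$ act transitively on a set $J$ with kernel $N$. For $j\in J$
  let $C_j$ be a normal subgroup of the stabilizer $H_j$, such that
  $hC_jh^{-1}=C_{hj}$ for all $h\in H$ and $H_j/C_j$ is almost simple
  with socle $T$. Assume that $N\not\leq C_j$ for some $j$. Then every
  $N/(N\cap C_j)$ is almost simple with socle $T$. The classes of the
  equivalence relation $N\cap C_i=N\cap C_j$ on $J$ have a common size
  $\ell$, and if there are $r$ classes, then $|N|\geq|T|^r$.
\end{lem}

\begin{proof}
  The subgroups $D_j=N\cap C_j$ are permuted transitively by $H$. Hence
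  the classes have equal size, and every $N/D_j\cong NC_j/C_j$ is a
  non-trivial normal subgroup of $H_j/C_j$. So $N/D_j$ is almost simple
  with socle $T$. This socle is a chief factor of $N$ whose centralizer
  in $N$ is $D_j$. By the Jordan--H\"older theorem it is $N$-isomorphic
  to a factor of a fixed chief series of $N$. Since $N$-isomorphic
  factors have the same centralizer, the $r$ distinct subgroups $D_j$
  give $r$ different factors of order $|T|$ in this series.
\end{proof}

\begin{defin}
  Let $L\leq\sym(I)$. Let $X_i$ ($i\in I$) be disjoint sets of the same
  size, at least $2$, and let $L$ act on their union so that
  $gX_i=X_{gi}$. Then $L$ acts on $X=\prod_{i\in I}X_i$ by
  $(gx)_{gi}=gx_i$. If $L$ has a fixed point in $X$, we call $X$ an
  \emph{$L$-product over $I$}. Its \emph{weight} is $\log|X|$. For
  $A\subseteq I$ we put $X_A=\prod_{i\in A}X_i$.
\end{defin}

The Cartesian product of two $L$-products $X$ and $X'$ is an $L$-product
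with factors $X_i\times X_i'$, and the weights add. Note also that a
single point of an $L$-product can record an arbitrary subset $A$ of
$I$. Indeed, if $o\in X$ is fixed by $L$ and $x\in X$ differs from $o$
exactly in the coordinates belonging to $A$, then the stabilizer $L_x$
leaves $A$ invariant.

\begin{prop}\label{key}
  Let $P\leq\sym(I)$ be transitive, let $L\leq P$ and let $w>0$. Let
  $X^1,\dots,X^k$ be $L$-products over $I$, each of weight at most $w$,
  whose total weight is at least $4\log|P|+18w$. Then some point of
  $X^1\times\dots\times X^k$ has trivial stabilizer in $L$.
\end{prop}

\begin{proof}
  We use induction on $|I|$, the case $|I|=1$ being trivial. Let
  $\bar I$ be a system of minimal blocks for $P$, of size $m\geq2$; we
  allow $\bar I=\{I\}$. The stabilizer of a block acts primitively on
  that block. Let $M$ be the kernel of $P$ on $\bar I$.

  To \emph{spend} one of the products means to choose a point in it and
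  to replace $L$ by the stabilizer of that point. The other products
  remain $L$-products for the new group $L$. Note that $k\geq18$.

  \smallskip
  \emph{Step 1.} Choose a set $A\subseteq I$ meeting every block in
  $\lfloor m/2\rfloor$ points, and spend one product to record it. From
  now on $A$ is $L$-invariant.

  \smallskip
  \emph{Step 2. By spending a further weight of at most $4\log|M|+5w$
    we can achieve $L\cap M=1$.}

  If $m\leq32$, there are five subsets of $I$ which together separate
  the points of each block, and we record them. If $m>32$ and the group
  induced on a block does not contain $\alt(m)$, we record the union of
  the subsets given by Theorem \ref{seress}, one from each block. In
  both cases we get $L\cap M=1$.

  So let $m>32$, let the group induced on a block contain $\alt(m)$,
  and let $M\neq1$. Apply Lemma \ref{link} to $P$ acting on $\bar I$,
  with the pointwise stabilizers of the blocks as the groups $C_j$.
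  This partitions $I$ into sets $I_1,\dots,I_r$, each a union of $\ell$
  blocks, and gives $|M|\geq(m!/2)^r$. The group induced by $M$ on
  $I_j$ acts faithfully, as $\alt(m)$ or $\sym(m)$, on each of the
  $\ell$ blocks in $I_j$. These $\ell$ actions are equivalent because
  $m>6$. Thus each non-identity element of the induced group moves
  exactly $s\ell$ points of $I_j$ for some $s\geq2$, and at most $m^s$
  elements do so for a given $s$.

  Collect unspent products until their total weight first reaches
  $4\log|M|$, and let $Y$ be their Cartesian product. Its weight is at
  most $4\log|M|+w$. Put $y=|Y_i|$. Since
  $m!/2\geq(m/3)^m\geq(2m)^{m/2}$, we have
  \[
  y^{r\ell m}=|Y|\geq|M|^4\geq(2m)^{2rm},
  \qquad\text{so}\qquad y^{\ell/2}\geq2m.
  \]
  Let $g\in L\cap M$ move $s\ell$ points of $I_j$. Then $g$ has at most
  $|I_j|-s\ell/2$ cycles on $I_j$, and a fixed point of $g$ in
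  $Y_{I_j}$ is determined by one coordinate from each cycle. Hence $g$
  fixes a proportion at most $y^{-s\ell/2}\leq(2m)^{-s}$ of $Y_{I_j}$.
  As $\sum_{s\geq2}m^s(2m)^{-s}<1$, we conclude that
  \begin{equation}\label{regular}
    \text{every $D\leq L\cap M$ which is faithful on $I_j$ has a
      regular orbit on $Y_{I_j}$.}
  \end{equation}

  Let $M_j$ consist of the elements of $L\cap M$ which fix
  $I_{j+1}\cup\dots\cup I_r$ pointwise, so that $M_0=1$ and
  $M_r=L\cap M$. We choose $z_j\in Y_{I_j}$ for $j=1,\dots,r$ in turn,
  in such a way that $(z_1,\dots,z_j)$ has trivial stabilizer in $M_j$.
  This is possible: the stabilizer $D$ of $(z_1,\dots,z_{j-1})$ in
  $M_j$ meets $M_{j-1}$ trivially, so it is faithful on $I_j$ and
  \eqref{regular} applies. Spending $Y$ on the point $(z_1,\dots,z_r)$
  completes Step 2.

  \smallskip
  \emph{Step 3.} Now $L$ acts faithfully on $\bar I$, as a subgroup of
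  the transitive group $P/M$. Since $A$ is $L$-invariant, each unspent
  product $X$ splits, as an $L$-set, into $X_A\times X_{I\setminus A}$.
  Both parts are $L$-products over $\bar I$, their factors at a block
  $\Delta$ being $X_{\Delta\cap A}$ and $X_{\Delta\setminus A}$. Each
  part has weight at most $(\lceil m/2\rceil/m)w\leq2w/3$. The total
  weight of all the parts is at least
  \[
  (4\log|P|+18w)-(4\log|M|+6w)=4\log|P/M|+18\cdot\frac{2w}{3}.
  \]
  By induction, applied with $2w/3$ in place of $w$, the Cartesian
  product of the parts has a point with trivial stabilizer in $L$.
  Together with the points already chosen, it proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wreath}]
  Choose a non-empty base for $N$ of size at most $b(N)+1$, and let $L$
  be its pointwise stabilizer in $G$. Since $L\cap N=1$, we may regard
  $L$ as a subgroup of the transitive group $P=G/N\leq\sym(t)$. As $L$
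  fixes a point of $\Omega$, the set $\Omega$ is an $L$-product over
  $\{1,\dots,t\}$. Apply Proposition \ref{key} with $w=\log|\Omega|$ to
  $k=\lceil4\log|P|/\log|\Omega|\rceil+18$ copies of $\Omega$. It gives
  $b(L)\leq k$, and so $b(G)\leq b(N)+1+k$.
\end{proof}

\section{The affine case}\label{sec:affine}

An affine primitive group has the form $G=V\rtimes H$, where $V$ is a
vector space over a prime field $\FF p$ and $H\leq GL(V)$ is
irreducible. We have $n=|V|$ and $b(G)\leq b_V(H)+1$. In view of Theorem
\ref{wreath}, what has to be bounded is the base size of the kernel of
$H$ on a system of imprimitivity.

\subsection{Primitive linear groups}

An irreducible linear group is called primitive if it preserves no
decomposition of the space into a direct sum of two or more non-zero
subspaces. The following is contained in \cite[Theorem 1 and Proposition
2]{LS2}, which corrects \cite[Theorem 2]{LS1}. As in \cite[Section
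3.4]{DHM}, all tensor factors except the largest are merged into one.

\begin{thm}[Liebeck, Shalev]\label{LS}
  There is an absolute constant $c_1$ with the following property. Let
  $K\leq GL(V)$ be a primitive linear group over $\FF p$ with
  $b(K)>c_1$. Then $V$ is a vector space over an extension field
  $\FF q$ such that $K\leq\Gamma L(V)$, and there is a decomposition
  $V=U\otimes W$ over $\FF q$, with $1\leq\dim U\leq\dim W=d$, such
  that $K$ normalizes $\End(U)\otimes1$ and $1\otimes\End(W)$. The last
  term $S$ of the derived series of
  \[
  \{h\in GL(W)\mid a\otimes h\in K\text{ for some }a\in GL(U)\}
  \]
  is quasisimple and absolutely irreducible on $W$, and one of the
  following holds.
  \begin{enumerate}
  \item $S=\alt(m)$, and $W$ is the non-trivial composition factor of
    the permutation module $\FF q^m$, so that $d=m-1$ or $m-2$.
  \item $S\leq GL_d(q_0)\leq GL(W)$ is a classical group with natural
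    module $\FF{q_0}^d$, for a subfield $\FF{q_0}$ of $\FF q$.
  \end{enumerate}
\end{thm}

A basis of $V$ over $\FF q$ and a suitable multiple of one basis vector
form a base for $\Gamma L(V)$, so $b(K)\leq d^2+1$. We take
$c_1\geq65$, which ensures that $d\geq9$.

Write $\fpr(g)$ for the proportion of vectors fixed by a linear map $g$.
The four vectors in the next lemma are a variant of a construction in
\cite[Lemma 3.3]{LS1}. Bounding base sizes by sums of fixed point ratios
is the method of \cite{LS99}.

\begin{lem}\label{local}
  Let $K\leq GL(V)$ be a primitive linear group with $b(K)>c_1$. Then
  $K$ has a normal subgroup $C$ such that $K/C$ is almost simple, with
  socle $T$ say, and there are four vectors whose pointwise stabilizer
  $R$ in $K$ satisfies $R\cap C=1$ and
  \[
  \sum_{1\neq g\in R}\fpr(g)^x<1,
  \qquad\text{where }x=16\,\frac{\log|T|}{\log|V|}+2.
  \]
\end{lem}

\begin{proof}
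  We use the notation of Theorem \ref{LS}. The group $K$ normalizes
  $1\otimes S$ and induces all inner automorphisms on it. Hence, with
  $C=C_K(1\otimes S)$, the quotient $K/C$ is almost simple with socle
  $T=S/Z(S)$.

  The ring $E=\End(U)\otimes1$ is generated by three elements
  $a_1,a_2,a_3$: a scalar generating $\FF q^\times$, a diagonal matrix
  unit and a cyclic permutation matrix. Let $v=\sum_iu_i\otimes w_i$,
  where the $u_i$ form a basis of $U$ and the $w_i\in W$ are linearly
  independent. No non-zero element of $E$ annihilates $v$. Let $R$ be
  the pointwise stabilizer of $v,a_1v,a_2v,a_3v$. For $g\in R$, the
  elements $ga_ig^{-1}-a_i$ of $E$ annihilate $v$, so $g$ centralizes
  $E$. Thus $g=1\otimes h$, where $h\in GL(W)$ normalizes $S$. If also
  $g\in C$, then $h$ is a scalar by Schur's lemma, and $gv=v$ forces
  $g=1$. So $R\cap C=1$.

  Put $B=\sym(m)$ in case (1) and $B=GL_d(q_0)$ in case (2), viewed as
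  subgroups of $GL(W)$. Every $h\in GL(W)$ normalizing $S$ acts on $S$
  as an element of $B$ does. In case (1) this holds because $m>6$. In
  case (2) it holds because $h$ induces an automorphism of the
  $\FF{q_0}$-algebra spanned by $S$, which is a full matrix algebra,
  and such an automorphism is inner. By Schur's lemma,
  $h\in\FF q^\times B$.

  We claim that, for $e\geq1$, at most $|T|^{16e/d}$ elements $h\in B$
  satisfy $\rk(h-1)\leq2e$. In case (1), such an $h-1$ has rank at most
  $2e+2\leq4e$ on $\FF q^m$, so $h$ is a product of at most $4e$
  transpositions. This leaves at most $m^{8e}$ possibilities, while
  $|T|=m!/2\geq m^{d/2}$. In case (2), $h-1$ is the product of a
  $d\times2e$ and a $2e\times d$ matrix over $\FF{q_0}$. This leaves at
  most $q_0^{4de}$ possibilities, while $|T|\geq q_0^{d^2/4}$ by the
  order formulas for classical groups. The claim follows.

  If $h-1$ and $h'-1$ have rank $e$, then $h^{-1}h'-1$ has rank at most
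  $2e$. Since $\FF q^\times B$ is a union of at most $q-1$ cosets of
  $B$, there are at most $(q-1)|T|^{16e/d}$ elements $g=1\otimes h$ of
  $R$ with $\rk(h-1)=e$. Each of them has $\fpr(g)=|V|^{-e/d}$, and
  hence $\fpr(g)^x\leq|T|^{-16e/d}q^{-2e}$. So the sum in the statement
  is at most $(q-1)\sum_{e\geq1}q^{-2e}<1$.
\end{proof}

\subsection{Irreducible linear groups}

The next result gives Theorem \ref{main} for affine groups.

\begin{thm}\label{affine}
  If $H\leq GL(V)$ is irreducible over $\FF p$, then
  \[
  b_V(H)\leq16\,\frac{\log|H|}{\log|V|}+c_1+20.
  \]
\end{thm}

\begin{proof}
  Let $V=V_1\oplus\dots\oplus V_t$ be a decomposition into non-zero
  subspaces permuted by $H$, with $t\geq1$ as large as possible. Then
  $H$ is transitive on the summands, and the stabilizer $H_1$ of $V_1$
  induces a primitive linear group $K$ on $V_1$. Let $N$ be the kernel
  of $H$ on the set of summands. The action of $H\leq GL(V_1)\wr\sym(t)$
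  on $V$ is a product action, so by Theorem \ref{wreath} it is enough
  to prove that
  \begin{equation}\label{kernel}
    b(N)\leq16\,\frac{\log|N|}{\log|V|}+c_1.
  \end{equation}
  An element of $N$ fixes a vector if and only if it fixes its
  components in all the $V_i$. In particular $b(N)\leq b(K)$, and we
  may assume that $b(K)>c_1$.

  Apply Lemma \ref{local} to $K$ acting on $V_1$. Let $C_1$ be the
  preimage of $C$ in $H_1$, and let $C_i$ be its conjugate in the
  stabilizer of $V_i$. Move the four vectors of the lemma to every
  $V_i$ by an element of $H$, and sum over $i$. This gives four vectors
  of $V$; let $N_0$ be their pointwise stabilizer in $N$. On each $V_i$
  the group $N_0$ acts as a subgroup of a copy of $R$. Since
  $R\cap C=1$, the kernel of this action is $N_0\cap C_i$.

  If $N\leq C_i$ for all $i$, then $N_0=1$ and we are done. Otherwise
  Lemma \ref{link} divides $\{1,\dots,t\}$ into $r$ classes of size
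  $\ell$, with $|N|\geq|T|^r$. Fix a class $J$, and let $D$ be the
  group induced by $N_0$ on $V_J=\bigoplus_{i\in J}V_i$. The kernels
  $N_0\cap C_i$ with $i\in J$ coincide, so $D$ is faithful on each of
  these $V_i$. Write $f_i(g)$ for the proportion of $V_i$ fixed by $g$,
  and put $x=16\log|T|/\log|V_1|+2$ and $k=\lceil x/\ell\rceil$. By the
  inequality of arithmetic and geometric means and Lemma \ref{local},
  the probability that $k$ independent uniform vectors of $V_J$ are not
  a base for $D$ is at most
  \[
  \sum_{1\neq g\in D}\ \prod_{i\in J}f_i(g)^k
  \leq\frac1\ell\sum_{i\in J}\ \sum_{1\neq g\in D}f_i(g)^{k\ell}<1.
  \]
  So $D$ has a base of $k$ vectors in $V_J$. Summing these over the $r$
  classes, we get $k$ vectors of $V$ which form a base for $N_0$. As
  $\log|V|=r\ell\log|V_1|$, it follows that
  \[
  b(N)\leq4+k\leq16\,\frac{r\log|T|}{\log|V|}+7
  \leq16\,\frac{\log|N|}{\log|V|}+7,
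  \]
  which proves \eqref{kernel}.
\end{proof}

\section{Non-affine primitive permutation groups}\label{sec:nonaffine}

For almost simple groups we rely on the literature.

\begin{thm}\label{as}
  An almost simple primitive group $G$ of degree $n$ satisfies
  $b(G)\leq15(\log|G|/\log n)+16$.
\end{thm}

If the socle is exceptional or sporadic, then $b(G)\leq7$ by \cite{BLS}
and \cite{BOW}. For alternating and classical socles the bound follows
from \cite{BGS} and \cite{Bur} together with Benbenishty's thesis
\cite{Ben}. A published proof for these two families, with $2$ in place
of $15$, is given in \cite[Theorems 2.1 and 3.1]{HLM}; those theorems
concern almost simple groups only.

From now on $T$ is a non-abelian simple group. It is generated by two
elements $x,y$ (see \cite{AG}), and consequently $|\aut(T)|\leq|T|^2$.

\begin{lem}\label{auto}
  Let $M=T^k$, and let $A\leq\aut(M)$ be transitive on the simple
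  factors of $M$. Then $b_M(A)\leq4(\log|A|/\log|M|)+22$.
\end{lem}

\begin{proof}
  The group $\aut(M)=\aut(T)\wr\sym(k)$ acts on $M$ in product action,
  and $(x,\dots,x)$, $(y,\dots,y)$ form a base for $\aut(T)^k$. Now
  apply Theorem \ref{wreath}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
  The lower bound was noted in the introduction, and the affine case is
  settled by Theorem \ref{affine}. Let $G\leq\sym(\Omega)$ be primitive
  with non-abelian socle $M$, a direct power of $T$. For
  $\omega\in\Omega$ we have $G=MG_\omega$, and $G_\omega$ acts
  faithfully on $M$ by conjugation because $M$ is transitive. So Lemma
  \ref{auto} applies to $G_\omega$ whenever $M$ is a minimal normal
  subgroup of $G$.

  If $G$ is of twisted wreath product type, then $M$ is a regular
  minimal normal subgroup, and the actions of $G_\omega$ on $\Omega$
  and on $M$ are equivalent. Thus $b(G)\leq4(\log|G|/\log n)+23$.

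  In all other cases the O'Nan--Scott theorem \cite{LPS} gives
  $\Omega=\Gamma^t$ and $G\leq H\wr\sym(t)$ for some $t\geq1$, where
  $H\leq\sym(\Gamma)$ is primitive of almost simple or diagonal type,
  $M=\soc(H)^t$, and $G$ is transitive on the coordinates. Let $N$ be
  the kernel of $G$ on the coordinates. Then $M\leq N\leq H^t$, and so
  $b(N)\leq b_\Gamma(H)$.

  \smallskip
  Case 1. $H$ is almost simple. Here $|H|^t\leq|T|^{2t}\leq|N|^2$, so
  Theorem \ref{as} yields $b(N)\leq30(\log|N|/\log n)+16$. By Theorem
  \ref{wreath}, $b(G)\leq30(\log|G|/\log n)+36$.

  \smallskip
  Case 2. $H$ is of diagonal type with socle $T^2$. We may identify
  $\Gamma$ with $T$ so that the stabilizer of $1$ in $H$ consists of
  automorphisms and anti-automorphisms of $T$. Since $xy\neq yx$, the
  set $\{1,x,y,xy\}$ is a base for $H$ (compare \cite{Faw}). By Theorem
  \ref{wreath}, $b(G)\leq4(\log|G|/\log n)+24$.

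  \smallskip
  Case 3. $H$ is of diagonal type with socle $T^m$, where $m\geq3$. We
  may choose $\omega$ so that $M_\omega=D^t$, where
  $D=\{(a,\dots,a)\mid a\in T\}\leq T^m$. If the socle of a primitive
  group is not a minimal normal subgroup, then it is a product of two
  regular ones and has order $n^2$. Here $|M|=|T|^{mt}$ and
  $n=|T|^{(m-1)t}$, so $M$ is a minimal normal subgroup.

  Write the elements of $M$ as arrays with $t$ rows, each row lying in
  $T^m$. Call an element \emph{sparse} if each of its rows has fewer
  than $m/2$ non-identity entries. Conjugation by $G$ preserves
  sparseness. Two sparse elements have a common identity entry in every
  row, so they are equal if they lie in the same coset of $D^t$. Now
  let $z$ be sparse, and let $g\in G_\omega$ fix the point $z\omega$.
  Then $gzg^{-1}\in zD^t$, and therefore $gzg^{-1}=z$.

  Since $\lceil m/4\rceil<m/2$, every element of $M$ is a product of
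  four sparse ones. Hence, for each element of $M$, there are four
  points of $\Omega$ whose pointwise stabilizer in $G_\omega$
  centralizes it. By Lemma \ref{auto} and the inequality $|M|\geq n$,
  \[
  b(G)\leq1+4\,b_M(G_\omega)\leq16\,\frac{\log|G|}{\log n}+89.
  \]

  Thus the theorem holds with $c=\max\{c_1+22,\,90\}$.
\end{proof}

\end{document}
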